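\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Systoles, twisted cubes, and colored grids]
{Middle-dimensional systoles, twisted cubes, and colored grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Babenko, Katz, and Suciu
that the volume of a closed $2m$-manifold places no upper bound on its
$m$-systole.  The metrics are written down cube by cube in a grid, and
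no homotopy groups are involved.  The proof works for all $m\ge 2$,
with no hypothesis on orientability or on torsion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a closed smooth manifold of dimension $2m$, with a
Riemannian metric $g$.  We study an invariant that goes back to
M.~Berger~\cite{Ber}.

\begin{defn} \label{def:systole}
The {\it $m$-systole} $\sys_m(g)$ is the greatest lower bound for the
volume of a piecewise smooth integer $m$-cycle whose class in
$H_m(X;\Z)$ is not zero.
\end{defn}

Maps of closed oriented $m$-manifolds are among these cycles, so our
lower bounds apply to them in particular.  One calls $X$
{\em systolically free} if
\begin{equation} \label{eq:free}
\inf_g \frac{\vol_{2m}(g)}{\sys_m^2(g)}=0 .
\end{equation}

By Loewner's inequality, the $2$-torus is not free.  Following
M.~Gromov's example on $S^1\times S^3$ (see \cite{G}), M.~Katz
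\cite{K1} showed that $S^m\times S^m$ is free for $m\ge 3$.
I.~Babenko, Katz, and A.~Suciu \cite[Theorems 1.2 and 2.3]{BKS} then
proved the freedom of all closed orientable manifolds, and all finite
regular CW-complexes, of dimension $2m\ge 6$ with torsion-free $H_m$.
Katz and Suciu streamlined that proof and extended it to $m=2$ in
\cite{KS1}, and treated the other dimensions in \cite{KS2}.  Their
general results concern classes of infinite order; torsion classes are
covered in \cite{KS1} for orientable $4$-manifolds and for spin
manifolds of dimensions $6$ and~$8$.

All these proofs of the general case reduce it to products of spheres.
The reduction uses homotopy groups of spheres or rational homotopy
theory, together with a long cylinder argument and a pullback of
simplicial metrics.  For a pair of distinct complementary dimensions
there are direct constructions \cite{BaK}, \cite{Ba}, \cite{K2}, but
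the case of a single systole has appeared to need classifying spaces;
see \cite[Remark~2.3]{K2}.  We give a direct construction in the middle
dimension.  It proves the theorem of \cite{BKS} in the following
stronger form (the version for complexes is Theorem~\ref{thm:complex}).

\begin{thm} \label{thm:main}
Every closed smooth manifold of dimension $2m\ge 4$ is systolically free.
\end{thm}

The proof is a count.  We realize $X$ as a union of faces of a large
cube, and cut each coordinate interval into $k$ pieces, one for each of
$k$ colors.  Each color supplies a family of copies of the dual
$m$-skeleton, and a non-bounding cycle must cross every copy.  We make
the cycle pay a fixed amount of area for each color, so the systole is
at least of order $k$.  Volume is needed only in those blocks of the
grid where two dual sheets cross.  The blocks where the sheets have the
same color are of order $k$ in number, and we leave them Euclidean.
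Those where the colors differ are of order $k^2$ in number, and we give
them a twisted metric of negligible volume.  Thus the volume is of
order~$k$.

Apart from the existence of smooth triangulations, we use only cellular
homology, the theorems of Sard and Stokes, and the area and coarea
formulas.  No example of systolic freedom is assumed.  Several ideas are
borrowed.  The twist is Gromov's, in the local ``two-circle'' form of
\cite{BeK} and \cite[\S2]{BaK}.  Estimating one class by calibration and
the complementary class by slicing comes from \cite{K1} and \cite{BaK}.
Lemma~\ref{lem:dual} is the topological part of the Federer--Fleming
deformation theorem \cite{FF}.  The use of many translates of a grid
which overlap little is familiar from the work of Kolmogorov and
Ostrand in dimension theory \cite{O}.  What we add is the local
statement in Proposition~\ref{prop:cube}, and the count that lets it
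replace the homotopy theory.

We proceed in three steps.
\begin{itemize}
\item Section~\ref{sec:poly} states the theorem for complexes, and shows
how to read off a homology class in cubical coordinates.
\item Section~\ref{sec:cube} constructs the twisted metric on a single
cube.
\item Section~\ref{sec:grid} colors the grid and completes the proof.
\end{itemize}

\section{Systolic freedom of complexes and cubical coordinates}
\label{sec:poly}

Let $K$ be a finite simplicial complex of dimension $2m$.  This
includes the finite regular CW-complexes, which can be triangulated.
A {\em metric} on $K$ is a Riemannian metric on each closed simplex,
with agreement on common faces.  A {\em cycle} is a singular cycle
$z=\sum\pm f_j$, where each $f_j$ is a smooth map of the standard
$m$-simplex into a simplex of $K$; repetitions are allowed.  Its volume
is the sum of the volumes of the maps $f_j$.  The systole and systolic
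freedom are defined as before.

When $K$ is a smooth triangulation of a closed manifold, we understand
instead that metrics are smooth on the manifold, and that the $f_j$ are
arbitrary smooth maps into it.  The arguments below apply to both
settings.  Every closed smooth manifold has a triangulation whose closed
simplices are smoothly embedded \cite[Theorem~10.6]{Mu}, so
Theorem~\ref{thm:main} follows from the next statement.

\begin{thm} \label{thm:complex}
Let $K$ have dimension $2m\ge 4$.  There is a constant $C$ such that,
for every integer $k\ge 1$, some metric $g$ on $K$ satisfies
\[
\vol_{2m}(g)\le Ck \qquad\text{and}\qquad \sys_m(g)\ge k/C .
\]
In particular, $K$ is systolically free.
\end{thm}

The proof is given in section~\ref{sec:grid}.  We write $z|_U$ for the
part of $z$ lying over a set $U$, and $|E|$ for Lebesgue measure.  The
first lemma allows us to prescribe metrics on adjacent regions without
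matching them.

\begin{lem} \label{lem:patch}
Let $U_1,\dots,U_l$ be disjoint open subsets of the open $2m$-simplices
of $K$, whose union has full measure.  Let $h_i$ be a smooth metric on
$U_i$, and let $G$ be a metric on $K$ with $G\ge h_i$ on $U_i$ for
all~$i$.  For every $\eps>0$ there is a metric $g$ on $K$ such that
$g\ge h_i$ on $U_i$, $g=G$ outside $\bigcup U_i$, and
\[
\vol_{2m}(g)\le \eps+\sum\nolimits_i \vol_{2m}(U_i,h_i).
\]
The same holds with a closed cube in place of $K$.
\end{lem}

\begin{proof}
Put $g=G+\sum\psi_i\,(h_i-G)$, where $\psi_i:U_i\to[0,1]$ is smooth with
compact support.  Then $h_i\le g\le G$ on $U_i$.  As the $\psi_i$
increase to $1$, the volume of $g$ tends to $\sum\vol_{2m}(U_i,h_i)$ by
dominated convergence.
\end{proof}

Our $h_i$ will extend smoothly to the closures of the $U_i$, so a large
multiple of any metric can serve as $G$.

\begin{lem} \label{lem:cubical}
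If $K$ has $D$ vertices, it is bi-Lipschitz homeomorphic to a union of
faces of $[0,1]^D$, in such a way that each of these faces is smoothly
embedded in a simplex of $K$.
\end{lem}

\begin{proof}
Send the point with barycentric coordinates $b\in\R^D$ to
$w=b/\max_i b_i$.  A simplex with vertex set $V$ goes onto the union,
over $i\in V$, of the faces $\{w_i=1,\ w_j=0 \text{ for } j\notin V\}$.
The inverse map $w\mapsto w/\sum w_i$ is a smooth embedding on each of
them.
\end{proof}

From now on $K$ is a union of faces of a cube $[\alpha,\beta]^D$.  Fix
an interior point $p$ of this cube.  For a set $I$ of $m$ indices, let
$w_I=(w_i)_{i\in I}$, and consider the plane $P_I=\{w_I=p_I\}$.  We say
that $z$ is {\em transverse} to $P_I$ if it meets $P_I$ at finitely many
points, all interior to simplices $f_j$, near which $w_I\circ f_j$ is a
local diffeomorphism.  In intersection numbers, such a point is counted
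with the sign of the Jacobian of $w_I\circ f_j$ times the coefficient
of~$f_j$.

Let $\sigma$ be an $m$-dimensional face of $K$, and let $I$ be the set
of its {\em free} coordinates, those which are not constant on it.  The
{\em dual cell} $\sigma^*$ consists of the points $w\in P_I$ such that,
for every $j\notin I$, the coordinate $w_j$ lies strictly on the same
side of $p_j$ as it does on $\sigma$.

\begin{lem} \label{lem:dual}
Suppose that $z$ is transverse to every $P_I$, and that no point of $z$
has $m+1$ coordinates in common with $p$.  Then $z$ is homologous in $K$
to $\sum_\sigma (z\cdot\sigma^*)\,\sigma$.
\end{lem}

\begin{proof}
By compactness, for small $\delta>0$ no point of $z$ has $m+1$
coordinates within $\delta$ of those of $p$.  Let $\Phi$ act on the
$j$-th coordinate by stretching $[p_j-\delta,p_j+\delta]$ affinely onto
$[\alpha,\beta]$, and collapsing the two remaining intervals to $\alpha$
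and $\beta$.  Since $\Phi$ preserves each face, it is linearly homotopic
to the identity on $K$.  It carries $z$ into the $m$-skeleton.  Hence
$z$ is homologous to $\sum n_\sigma\sigma$, where $n_\sigma$ is the
degree of $\Phi(z)$ at the center of $\sigma$.  The points of $z$ sent
to that center are exactly those in $\sigma^*$, and near them $\Phi$ is
$w_I$ followed by a dilation and a translation.  So
$n_\sigma=z\cdot\sigma^*$.
\end{proof}

\section{Twisted metrics on a product of two cubes}
\label{sec:cube}

Let $B=[-5,5]^m$ and $Q=B\times B$, with interiors $B^\circ$ and
$Q^\circ$.  We write points of $Q$ as $(x,y)$.  Suppose that $Q$ is
smoothly embedded in a simplex of $K$, and let $z$ be a cycle in $K$.
By Sard's theorem and the area formula, for almost every $a$ the chain
$z|_{Q^\circ}$ is transverse to $\{x=a\}$ and to $\{y=a\}$.  Ignoring
the remaining $a$, put
\begin{align*}
E_1&=\{a\in[1,2]^m : z\cdot(\{a\}\times B^\circ)\ne 0\},\\
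E_2&=\{a\in[1,2]^m : z\cdot(B^\circ\times\{a\})\ne 0\}.
\end{align*}

\begin{prop} \label{prop:cube}
For $m\ge 2$ and $\eps>0$ there is a smooth metric $h$ on $Q$, of volume
less than $\eps$, such that for every $K$ and $z$ as above,
\[
|E_1|\le \vol_m(z|_{Q^\circ},h) \qquad\text{and}\qquad
|E_2|\le \vol_m(z|_{Q^\circ},h).
\]
\end{prop}

The sets $E_i$ record only whether an intersection number vanishes, and
not how large it is.  We will express these numbers through winding
numbers of curves, and use the fact that an integer of absolute value
less than $1$ is zero.

Introduce cylindrical coordinates on the first factor by
\[
x_1+\sqrt{-1}\,x_2=re^{2\pi\sqrt{-1}\,\theta},\qquad
u=(x_3,\dots,x_m),\qquad s=(r,u),
\]
with $\theta\in\R/\Z$.  Let $\rho$, $\varphi$, $v$, and $t=(\rho,v)$ be
the corresponding coordinates on the second factor.  We write
$du=dx_3\wedge\dots\wedge dx_m$ and $ds=dr\wedge du$, and similarly
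$dv$ and $dt$.  If $m=2$, then $u$ and $v$ are absent, and $du=dv=1$.

Let $S=[1,3]^{m-1}$.  The ring $A=\{s\in S\}\cong S\times\R/\Z$ lies in
$B^\circ$ and contains $[1,2]^m$.  Let $A'$ be the closure of
$B\setminus A$.  Fix a smooth function $\chi:B\to[0,1]$, equal to $1$
near $A$, with compact support in $B^\circ\setminus\{r=0\}$.  Put
$\chi_1=\chi(x)$ and $\chi_2=\chi(y)$.

We cut $Q$ into the {\em core} $F_0=A\times A$ and the two regions
$F_1=B\times A'$ and $F_2=A'\times A$.  For an integer $N\ge 1$, give
$F_i$ the metric $h_i$, where
\begin{align*}
h_0&=N^{-2}dr^2+\textstyle\sum_{i\ge 3}dx_i^2
     +d\theta^2+(N\,d\theta+d\varphi)^2
     +d\rho^2+\textstyle\sum_{i\ge 3}dy_i^2,\\
h_1&=\textstyle\sum_i dx_i^2+d\chi_2^2+N^{-2}\textstyle\sum_i dy_i^2,\\
h_2&=N^4d\rho^2+\textstyle\sum_{i\ge 3}dy_i^2
     +N^{-2}\bigl(d\varphi^2+\textstyle\sum_i dx_i^2\bigr).
\end{align*}
In this section, constants $C$ and $O(\cdot)$ depend only on $m$ and
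$\chi$.  The volume of $h_0$ is $O(1/N)$, and those of $h_1$ and $h_2$
are $O(N^{1-m})$.  By Lemma~\ref{lem:patch} and continuity, there is a
smooth metric $h$ on $Q$ with
\begin{equation} \label{eq:h}
h\ge h_i \text{ on } F_i \quad (i=0,1,2),\qquad \vol_{2m}(h)=O(1/N).
\end{equation}

Next we slice $z$ into curves.  Glue its simplices along pairs of
cancelling facets, so that $z$ becomes a map of an oriented
pseudomanifold.  For $s\in S$, let $\gamma_s$ be the part of
$z|_{Q^\circ}$ on which $(r,u)=s$.  By Sard's theorem, for almost every
$s$ it misses the faces of codimension at least $2$, and is an oriented
$1$-manifold without boundary, properly mapped to $Q^\circ$.  In
particular, only finitely many of its components meet the core, and a
component which stays in a compact subset of $Q^\circ$ is a loop.  Up
to a fixed sign, the intersection number $z\cdot(\{a\}\times B^\circ)$
at $a=(s,\theta)$ is the signed number of passages of $\gamma_s$ through
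the angle $\theta$.  Define $\gamma'_t$ in the same way, using the
second factor.  We attach the following costs to these slices:
\begin{align*}
\ell_1(s)&=\int_{\gamma_s\cap F_0}\bigl|d\theta+\tfrac1N d\varphi\bigr|
 +\int_{\gamma_s\setminus F_0}
   \bigl(|d\theta|+|d\chi_2|+\tfrac1N\chi_2|d\varphi|\bigr)
 +\tfrac1N\Bigl|\int_{\gamma_s}\chi_2\,d\varphi\Bigr|,\\
\ell_2(t)&=\int_{\gamma'_t\cap F_0}
   \bigl(|d\theta|+|N\,d\theta+d\varphi|\bigr)
 +\int_{\gamma'_t\setminus F_0}
   \bigl(|d\varphi|+|d\chi_1|+N\,\mathbf 1_{\{\chi_1>0\}}|d\theta|\bigr).
\end{align*}

\begin{lem} \label{lem:cost}
For $i=1,2$ we have $\int_S\ell_i\le C\vol_m(z|_{Q^\circ},h)$.
\end{lem}

\begin{proof}
For a $1$-form $\xi$, the coarea formula turns the integral over $S$ of
$\int_{\gamma_s}|\xi|$ into the integral of $|ds\wedge\xi|$ over the
corresponding part of $z$, and likewise for $\gamma'_t$.

Only the last term of $\ell_1$ is not of this kind.  The curve
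$\gamma_{(r,u)}$ is the boundary of the surface cut out of
$z|_{Q^\circ}$ by fixing $u$ and requiring $x_1^2+x_2^2\le r^2$.  On this
surface $\chi_2\,d\varphi$ has compact support.  Applying Stokes'
theorem, and then integrating over $u$ and over $r\in[1,3]$, we get
\[
\int_S\Bigl|\int_{\gamma_s}\chi_2\,d\varphi\Bigr|\,ds
\le 2\int_{z|_{Q^\circ}}|du\wedge d\chi_2\wedge d\varphi| .
\]
The form on the right vanishes outside $F_1$.

Since $\gamma_s\setminus F_0$ lies over $F_1$ and
$\gamma'_t\setminus F_0$ lies over $F_2$, it remains to bound the
following $m$-forms, at the points where they occur:
\begin{align*}
\text{on } F_0:&\quad \tfrac1N dr\wedge du\wedge(N\,d\theta+d\varphi),\quad
   dt\wedge d\theta,\quad dt\wedge(N\,d\theta+d\varphi);\\
\text{on } F_1:&\quad ds\wedge d\theta,\quad ds\wedge d\chi_2,\quad
   ds\wedge\tfrac1N\chi_2\,d\varphi,\quad
   du\wedge d\chi_2\wedge\tfrac1N d\varphi;\\
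\text{on } F_2:&\quad N^2d\rho\wedge dv\wedge\tfrac1N\xi,
   \quad\text{for } \xi=d\varphi,\ d\chi_1,\ d\theta .
\end{align*}
The forms $dr$, $d\theta$, and $d\varphi$ occur only where the relevant
variable lies in $\supp\chi$, so their Euclidean norms are bounded.
Thus each form listed on $F_i$ is a product of $m$ one-forms whose
$h_i$-norms are at most $C$.  By \eqref{eq:h}, the same is true of their
$h$-norms, and the lemma follows.
\end{proof}

\begin{lem} \label{lem:angles}
For almost every $s$, the angles $\theta$ through which $\gamma_s$ has a
non-zero signed number of passages form a set of measure at most
$\ell_1(s)$.  The same holds for $\gamma'_t$, $\varphi$, and $\ell_2(t)$.
\end{lem}

\begin{proof}
The circle $\R/\Z$ has measure $1$, so we may assume that the cost is
less than $1$.

Consider first $\gamma=\gamma_s$.  The components which miss the core
cover a set of angles of measure at most
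$\int_{\gamma\setminus F_0}|d\theta|\le\ell_1(s)$.  Let $\gamma^0$ be the
union of the other components.  On each of them $\chi_2$ takes the value
$1$ and varies by less than $1$.  So it stays in the compact set
$A\times\supp\chi$, and is a loop.  The signed number of passages of
$\gamma^0$ through almost any angle is therefore the integer
\[
\int_{\gamma^0}d\theta=
\int_{\gamma\cap F_0}\bigl(d\theta+\tfrac1N d\varphi\bigr)
+\int_{\gamma^0\setminus F_0}d\theta
+\tfrac1N\int_{\gamma\setminus F_0}\chi_2\,d\varphi
-\tfrac1N\int_{\gamma}\chi_2\,d\varphi .
\]
Its absolute value is at most $\ell_1(s)<1$, so it is zero.

Now consider $\gamma'_t$.  Again, the components which miss the core
cover a set of angles $\varphi$ of measure at most $\ell_2(t)$, and every
other component is a loop along which $\chi_1>0$.  Both angles are
defined on such a loop.  The integrals over it of $d\theta$ and of
$N\,d\theta+d\varphi$ are integers of absolute value at most
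$\ell_2(t)<1$.  Hence both vanish, and so does the integral of
$d\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
On $A$, Lebesgue measure is $2\pi r\,ds\,d\theta$, with $r\le 3$.  By
Lemmas~\ref{lem:angles} and~\ref{lem:cost},
\[
|E_i|\le 6\pi\int_S\ell_i\le C\vol_m(z|_{Q^\circ},h).
\]
Multiplying $h$ by $C^{2/m}$ removes the constant and leaves the volume
of order $1/N$.  Take $N$ large.
\end{proof}

\section{Colored grids}
\label{sec:grid}

We first place a metric on each block of a grid in $K$, and then show
that a cycle of small volume satisfies the hypotheses of
Lemma~\ref{lem:dual} with all coefficients zero.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Using Lemma~\ref{lem:cubical}, regard $K$ as a union of faces of the
cube $[5,10k+5]^D$.  Let $\nu$ be the number of its $2m$-dimensional
faces.  Neither $D$ nor $\nu$ depends on $k$.  For $c=1,\dots,k$, give
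the interval $[10c-5,10c+5]$ the {\em color} $c$.  These intervals cut
each $2m$-dimensional face into $k^{2m}$ {\em blocks}.  A block is a
translate of $[-5,5]^{2m}$, and each of its $2m$ free coordinates has a
color.  We assign a metric $h_Q$ to each block $Q$, according to three
cases.
\begin{enumerate}
\item All free coordinates have the same color.  Then $h_Q$ is
Euclidean.  There are $\nu k$ such blocks.
\item There are two colors, each used $m$ times.  We call $Q$ a
{\em crossing}, and give it the metric of Proposition~\ref{prop:cube}.
Here $x$ and $y$ are the two groups of coordinates, measured from the
center of $Q$.
\item Otherwise, some free coordinate $w_j$ has a color which is used
fewer than $m$ times.  Then $h_Q$ is the Euclidean metric with $dw_j^2$
replaced by $\eps^2dw_j^2$.
\end{enumerate}
Choose $\eps$, here and in Proposition~\ref{prop:cube}, so small that
the blocks of the last two kinds have total volume at most $1$.  If $Q$
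is not a crossing, and $I$ is a set of $m$ of its free coordinates with
a common color, then
\begin{equation} \label{eq:dominate}
h_Q\ge\sum\nolimits_{i\in I}dw_i^2 .
\end{equation}

Let $G$ be a metric on $K$ which dominates all the $h_Q$ and makes the
inclusion $K\subset\R^D$ $1$-Lipschitz.  Lemma~\ref{lem:patch} gives a
metric $g$, with $g\ge h_Q$ on each open block and $g=G$ elsewhere, such
that
\begin{equation} \label{eq:volume}
\vol_{2m}(g)\le 10^{2m}\nu k+2 .
\end{equation}
We claim that
\begin{equation} \label{eq:systole}
\sys_m(g)\ge k\Big/\binom Dm .
\end{equation}

Let $z$ be a cycle with $\vol_m(z)<k/\binom Dm$.  Fix a color $c$ and a
set $I$ of $m$ indices.  Call $a\in[1,2]^I$ {\em good} if $z$ meets the
plane $\{w_i=10c+a_i,\ i\in I\}$ only in open crossings, is transverse to
it, and has intersection number zero with it in each crossing.  Let
$E(c,I)$ be the set of $a$ which are not good.  All these planes lie in
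the slab
\[
V(c,I)=\{w : |w_i-10c|<5 \text{ for } i\in I\}.
\]
An open block that meets this slab lies inside it, and the coordinates
in $I$ are free on that block and have color $c$.

In a crossing within the slab, $I$ is thus one of the two groups of
coordinates.  By Proposition~\ref{prop:cube}, the set of $a$ spoiled by
this crossing has measure at most the volume of $z$ in it.  On the rest
of $K\cap V(c,I)$, the projection $w_I$ does not increase the
$g$-lengths of tangent vectors, by \eqref{eq:dominate} and the choice
of $G$.  By the area formula, the set of $a$ whose planes meet the rest
of $z|_{V(c,I)}$ has measure at most the volume of that part.  Adding
up, we find
\[
|E(c,I)|\le\vol_m\bigl(z|_{V(c,I)}\bigr).
\]

For fixed $I$, the slabs of different colors are disjoint.  Therefore
\[
\sum_{c=1}^k\sum_I|E(c,I)|\le\binom Dm\vol_m(z)<k,
\]
and some color $c$ has $\sum_I|E(c,I)|<1$.  For this color, the points
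$a\in[1,2]^D$ such that every $a_I$ is good form a set of positive
measure.  The projection of $z$ to any $m+1$ coordinates has measure
zero.  So we can choose such an $a$ for which, in addition, no point of
$z$ has $m+1$ coordinates in common with
\[
p=(10c+a_1,\dots,10c+a_D).
\]

Now apply Lemma~\ref{lem:dual} at $p$.  The cycle $z$ meets each plane
$P_I$ only in open crossings $Q^\circ$.  On such a crossing, each
coordinate $w_j$ with $j\notin I$ either is constant, equal to $5$ or
$10k+5$, or ranges over an interval whose color is not $c$.  In both
cases it stays on one side of $p_j$.  Hence $P_I\cap Q^\circ$ lies in a
single dual cell.  Every coefficient $z\cdot\sigma^*$ is thus a sum of
intersection numbers $z\cdot(P_I\cap Q^\circ)$, and these vanish because
$a_I$ is good.  So $z$ bounds.

This proves \eqref{eq:systole}, which together with \eqref{eq:volume}
gives the theorem.
\end{proof}

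\begin{rem} \label{rem:limits}
The hypothesis $m\ge 2$ and the integer coefficients enter only through
Proposition~\ref{prop:cube}.  The first provides the ring $A$, and the
second allows the use of Stokes' theorem in Lemma~\ref{lem:cost}.  The
argument covers integer cycles representing torsion classes, but we make
no claim about cycles with $\Z_2$-coefficients, for which see \cite{Fr}
and \cite[\S7]{KS2}.
\end{rem}

\end{document}
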